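\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\uu}{{\bf u}}
\newcommand{\ee}{{\bf e}}
\newcommand{\nn}{{\bf n}}
\newcommand{\VV}{{\bf V}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dm}{\,d\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Global uniqueness of transonic shocks]{Global uniqueness of transonic shocks for 3-D steady Euler flows without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
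We prove uniqueness theorems for transonic shocks of the three-dimensional steady full Euler system, with no assumption of symmetry or of closeness to a known solution. In a cylinder of arbitrary cross-section with uniform inflow, the plane normal shock is the only solution if the pressure becomes uniform at infinity. The same holds in a finite cylinder if the outflow is axial, or if its normal velocity is that of the normal shock. In slender cones, only spherical shocks have radial outflow. In slender divergent nozzles of general profile, the receiver pressure locates the shock of every solution up to a small error. The last two results require an explicit inequality, which is automatic for air up to Mach number $1.5$. For a pressure prescribed on a finite exit, we give a partial uniqueness result, and we construct bounded entropy solutions that obstruct the method.
\end{abstract}
\maketitle
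\tableofcontents

\section{Introduction}
A steady flow of an inviscid polytropic gas in $\mathbb R^3$, with velocity $\uu$, density $\rho$ and pressure $p$, satisfies
\begin{equation}\label{Euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu+p\,\mathbb I_3)=0,\qquad \dv(\rho\uu B)=0.
\end{equation}
Here $\gamma>1$ is a constant, $c=\sqrt{\gamma p/\rho}$ is the sound speed, and $B=\frac12|\uu|^2+\frac{c^2}{\gamma-1}$.

Fix a bounded connected Lipschitz domain $\Sigma\subset\mathbb R^2$ with piecewise $C^2$ boundary. We consider three kinds of nozzles $\cN$, each parametrized by $(x,\eta)\in(x_0,L)\times\Sigma$:
\begin{itemize}
\item the \emph{cylinder} ${\bf x}=(x,\eta)$, with $L\le\infty$;
\item the \emph{cone} ${\bf x}=x\,(1,\epsilon\eta)/|(1,\epsilon\eta)|$, with $0<x_0<L<\infty$;
\item the \emph{divergent nozzle} ${\bf x}=(x,\epsilon b(x)\eta)$, with $b\in C^2$, $b>0$, $b'\ge0$ and $L\le\infty$.
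\end{itemize}
The unit vector $\ee=\nabla x$ is radial in the cone and constant in the other two cases. We write
\[
u_1=\uu\cdot\ee,\qquad \uu'=\uu-u_1\ee,\qquad q=|\uu|.
\]
The closed wall is $\Gamma_{\rm w}$, the level surfaces of $x$ are $\Sigma_x$, and the exit is $\Gamma_{\rm ex}=\Sigma_L$. A supersonic $C^1$ solution $U^-$ that is tangent to the wall is prescribed upstream.

\begin{definition}\label{def}
Let $f\in C^1(\overline\Sigma)$ with $x_0<f<L$. Let $\mathfrak S=\{x=f(\eta)\}$ and $\cN^\pm=\cN\cap\{\pm(x-f)>0\}$, and let $\nn$ be the unit normal of $\mathfrak S$ pointing into $\cN^+$. We call $f$ and $U=(\uu,\rho,p)$ a \emph{transonic shock solution} if the following hold.
\begin{itemize}
\item[(i)] $U=U^-$ in $\cN^-$.
\item[(ii)] $U\in C^0(\overline{\cN^+})\cap C^1(\overline{\cN^+}\setminus\Gamma_{\rm w})$ solves \eqref{Euler} in $\cN^+$, $\uu$ is tangent to the wall, and $\rho,p,u_1>0$ in $\overline{\cN^+}$.
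\item[(iii)] The Rankine--Hugoniot conditions and $\uu^-\cdot\nn>\uu\cdot\nn>0$ hold on $\mathfrak S$.
\item[(iv)] $q\le c$ on $\Gamma_{\rm ex}$. If $L=\infty$, then $q\le c$ for all large $x$.
\end{itemize}
\end{definition}

This class allows singular derivatives at the wall and supersonic pockets behind the shock.

Courant and Friedrichs \cite{CF} asked which entrance and exit conditions determine a flow with shocks uniquely. They also predicted that the shock in a de Laval nozzle moves to the position dictated by the receiver pressure. Near a given shock these questions are now well understood. For ducts, see Chen--Feldman \cite{ChF} on potential flows, Chen \cite{Ch} and Chen--Yuan \cite{SCY} on 3-D Euler flows, and Park--Ryu \cite{PR} on axisymmetric flows with swirl. For the location of the shock and for divergent nozzles, see \cite{FX,LXY,CY2,LiuXY,WX,WY}. These works treat solutions that are close to a background solution in H\"older norms.

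Much less is known about arbitrary solutions. For potential flows, global uniqueness was proved by Chen--Yuan \cite{CY} in ducts and by Liu--Yuan \cite{LY} in divergent nozzles. For the full Euler system in two dimensions, Fang--Liu--Yuan \cite{FLY} proved it in straight ducts, either finite with constant exit pressure or infinite with no far-field condition. Fang--Gao--Xiang \cite{FGX} treated nearly flat expanding 2-D nozzles under a lower bound for the pressure behind the shock. These proofs use maximum principles, either for the potential or for the planar elliptic system satisfied by the pressure and the flow angle. No such principle is known for rotational flows in space. We know of no global uniqueness theorem for 3-D transonic shocks of \eqref{Euler}.

In this paper we prove such theorems by an integral method. An oblique shock loses less stagnation pressure than a normal one, so a curved shock leaves an excess of stagnation pressure behind it. We show that conservation of mass and momentum forbids a parallel subsonic stream to carry this excess. In a cylinder this gives
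\begin{equation}\label{key}
\int_\Sigma|\nabla f|^2\,d\eta\le C\int_{\Sigma_x}\rho|\uu'|^2\,dS
\end{equation}
on every subsonic section behind the shock, where $C$ depends only on $\gamma$ and the inflow. Thus a curved shock creates a cross-flow that never decays. A virial identity shows that such a cross-flow needs transverse pressure differences. In a divergent nozzle the wall exerts an unknown axial force, which we bound by a concavity argument along each streamline.

The flux that we use is a relative form of the classical flow force (cf.\ Benjamin \cite{Be}), in the spirit of the relative entropy method \cite{Da}. The factorization \eqref{factor} below is the one behind the substitution principle of Munk and Prim \cite{MP}.

Section \ref{S2} states the results and their limitations. Section \ref{S3} reformulates the problem in terms of the stagnation pressure. Cylinders are treated in Section \ref{S4}, and cones and divergent nozzles in Section \ref{S5}. The entropy solutions are constructed in Section \ref{S6}.

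\section{Problems and Main Results}\label{S2}
The upstream flow will always have $B\equiv B_0$ for a constant $B_0>0$. For $0\le z<\sqrt{2B_0}$, set
\begin{gather*}
\sP(z)=\Big(1-\frac{z^2}{2B_0}\Big)^{\frac\gamma{\gamma-1}},\qquad
\sR(z)=\frac{\gamma}{(\gamma-1)B_0}\Big(1-\frac{z^2}{2B_0}\Big)^{\frac1{\gamma-1}},\\
\sJ(z)=z\sR(z),\qquad \sM(z)^2=\frac{z^2}{(\gamma-1)(B_0-z^2/2)} .
\end{gather*}
A state with $B=B_0$ has Mach number $\sM(q)$ and satisfies
\begin{equation}\label{factor}
p=\Pi\,\sP(q),\qquad \rho=\Pi\,\sR(q).
\end{equation}
The factor $\Pi$ is the \emph{stagnation pressure}. It is a constant multiple of $(p/\rho^\gamma)^{-1/(\gamma-1)}$. We have
\begin{equation}\label{ids}
\sP'=-\sJ,\qquad \sJ'=\sR(1-\sM^2),\qquad z\sJ=\gamma\sM^2\sP .
\end{equation}
The function $\sJ$ is maximal at the sonic speed $c_*=\sqrt{2(\gamma-1)B_0/(\gamma+1)}$. A normal shock with Mach number $M\ge1$ multiplies $\Pi$ by
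\[
\cT(M)=\Big(\frac{(\gamma+1)M^2}{(\gamma-1)M^2+2}\Big)^{\frac\gamma{\gamma-1}}\Big(\frac{\gamma+1}{2\gamma M^2-\gamma+1}\Big)^{\frac1{\gamma-1}}.
\]
This function satisfies $\cT(1)=1$ and
\begin{equation}\label{T}
\frac{\cT'(M)}{\cT(M)}=-\frac{4\gamma(M^2-1)^2}{M((\gamma-1)M^2+2)(2\gamma M^2-\gamma+1)} .
\end{equation}

\subsection{Cylinders}
Let $U_0^-=(u_0^-\ee,\rho_0^-,p_0^-)$ be a constant state with $u_0^->c_*$, and put $m=\rho_0^-u_0^-$. The state $U_0^+=(u_0^+\ee,\rho_0^+,p_0^+)$ behind a normal shock is given by
\[
u_0^+u_0^-=c_*^2,\qquad \rho_0^+u_0^+=m,\qquad p_0^++mu_0^+=p_0^-+mu_0^- .
\]
Write $M_0^\pm=\sM(u_0^\pm)$ and $\vartheta=\frac{\gamma-1}2(M_0^+)^2$.

\begin{problem}\label{P1}
Find all transonic shock solutions in the cylinder with $U^-=U_0^-$.
\end{problem}

\begin{theorem}\label{Thm1}
Let $\Sigma$, $L$ and $U_0^-$ be arbitrary. Suppose that a solution of Problem \ref{P1} satisfies one of the following conditions.
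\begin{itemize}
\item[(a)] $L=\infty$, and $\osc_{\Sigma_x}p\to0$ as $x\to\infty$.
\item[(b)] $L<\infty$, and $\uu'=0$ on $\Gamma_{\rm ex}$.
\item[(c)] $L<\infty$, and $u_1=u_0^+$, or merely $u_1\ge u_0^+$, on $\Gamma_{\rm ex}$.
\item[(d)] $L<\infty$, $p$ equals a constant $p_{\rm e}\le p_0^+$ on $\Gamma_{\rm ex}$, and for some constant $\kappa\ge\max\{1,\gamma(M_0^+)^2\}$,
\begin{equation}\label{window}
\frac1\kappa<\frac{u_1}{u_0^+}<\frac{1+\vartheta}{\kappa-\vartheta}\quad\text{on }\Gamma_{\rm ex}.
\end{equation}
\end{itemize}
Then $f$ is constant and $U\equiv U_0^+$ in $\cN^+$.
\end{theorem}

Case (a) covers a receiver pressure prescribed at infinity, and shows that $p_0^+$ is its only possible value. Case (b) is the exit condition of \cite{PR} when the flow is axisymmetric, because a uniform inflow produces no swirl. Without symmetry, (b) consists of two scalar conditions, whereas (c) prescribes only one.

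In (d) one can always choose $\kappa$ so that the interval in \eqref{window} contains $1$. For example, let $\gamma=1.4$, $M_0^-=1.5$ and $p_{\rm e}=p_0^+$. Lemma \ref{shock} below gives $1\le q/u_0^+<1.1$ on the exit. Hence \eqref{window} holds with $\kappa=1.095$ whenever the outflow makes an angle of at most $24^\circ$ with the axis.

We do not settle the case of a constant pressure on a finite exit outside (d). The next result shows that, for $p_{\rm e}>p_0^+$, the conservation laws and the entropy inequality are not enough.

\begin{proposition}\label{wild}
Let $L<\infty$ and $x_s\in(x_0,L)$. For every $p_{\rm e}>p_0^+$ close enough to $p_0^+$, the cylinder carries infinitely many bounded weak solutions of \eqref{Euler} with the following properties. They satisfy the slip condition in the weak sense, and $\dv(\rho\uu\log(p/\rho^\gamma))\ge0$. They equal $U_0^-$ for $x<x_s$. For $x>x_s$ they are subsonic with $p\equiv p_{\rm e}$, and they tend uniformly to $U_0^+$ as $p_{\rm e}\to p_0^+$.
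\end{proposition}

\subsection{Cones and divergent nozzles}
For the cone we put $b(x)=x$. If $L<\infty$ we put $L_0=L$. If $L=\infty$ we assume that $b$ is constant on some interval $[L_0,\infty)$, so that the nozzle discharges into a straight pipe. Fix $m,\Pi^->0$ such that
\[
b^2\,\Pi^-\sJ(q^-)=m
\]
has a solution $q^-(x)>c_*$ on $[x_0,L_0]$. Let $U^-_{\rm 1D}$ be the state with velocity $q^-\ee$ and stagnation pressure $\Pi^-$. For a shock position $x_s\in[x_0,L_0]$, define $\bar\Pi$, $\bar q(x)<c_*$ and $\bar p(x)$ by
\begin{equation}\label{bar}
\bar\Pi=\Pi^-\cT(\sM(q^-(x_s))),\qquad b^2\,\bar\Pi\,\sJ(\bar q)=m,\qquad \bar p=\bar\Pi\,\sP(\bar q).
\end{equation}
These functions exist for $x\ge x_s$, and also slightly upstream of $x_s$.

In the cone, \eqref{bar} gives the exact spherical shocks of \cite{CF}. In a divergent nozzle it gives the quasi-one-dimensional approximation. By \eqref{ids} and \eqref{T}, the exit pressure $P_{\rm e}(x_s):=\bar p(L_0)$ is nonincreasing in $x_s$, and $P_{\rm e}'(x_s)<0$ where $b'(x_s)>0$. Set
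\[
\Theta(x_s)=\frac12\,\sM(\bar q(L_0))^2\,\frac{b(x_s)^2\,\bar p(x_s)}{b(L_0)^2\,\bar p(L_0)} .
\]

Given a solution, let $x_s$ be the mean of $f$ over a cross-section. On $\mathfrak S$, let $M^-=|\uu^-|/c^-$ and $M_n^-=\uu^-\cdot\nn/c^-$. Fix $\mu\in(0,1)$.

\begin{problem}\label{P2}
Find all transonic shock solutions with $f<L_0$ that satisfy
\begin{equation}\label{cond}
1-\chi\le(1-\mu)\,\Theta(x_s)\quad\text{on }\mathfrak S,\qquad\text{where }\chi:=\frac{\cT(M^-)}{\cT(M_n^-)} .
\end{equation}
\end{problem}

In general, \eqref{cond} is an explicit bound on the inclination of the shock. Since $\chi\ge\cT(M^-)$, it holds for \emph{every} solution, for small $\mu$ and $\epsilon$, if $1-\cT(\sM(q^-))<\Theta$ on $[x_0,L_0]$. This is the case for $\gamma=1.4$ and $\sM(q^-)\le1.5$. Indeed, we then have $1-\cT<0.071$, while $\Theta>\frac12(0.61)^2(0.85)(0.528)>0.083$. Since $1-\cT(M)=O((M-1)^3)$, the condition also holds for weak enough shocks at any given area ratio.

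We refer to $(\gamma,B_0,m,\Pi^-,b,x_0,L_0,\Sigma,\mu)$ as the data.

\begin{theorem}\label{Thm2}
Let $\cN$ be the cone and $U^-=U^-_{\rm 1D}$. There is $\epsilon_0>0$, depending only on the data, such that for $\epsilon\le\epsilon_0$ every solution of Problem \ref{P2} with $\uu'=0$ on $\Gamma_{\rm ex}$ is the spherical shock \eqref{bar}. In particular, such a solution is determined by its mean exit pressure.
\end{theorem}

\begin{theorem}\label{Thm3}
Let $\cN$ be a divergent nozzle, and assume $|U^--U^-_{\rm 1D}|\le C_0\epsilon$ for $x\le L_0$. There are $\epsilon_0,C>0$, depending only on the data and $C_0$, with the following property. If $\epsilon\le\epsilon_0$, then every solution of Problem \ref{P2} satisfies $|f-x_s|\le C\epsilon$ and
\begin{equation}\label{loc}
\fint_{\Sigma_X}|p-P_{\rm e}(x_s)|^2\,dS\le C\Big(\epsilon+\fint_{\Sigma_X}\rho|\uu'|^2\,dS\Big)
\end{equation}
on each section $\Sigma_X$, $X\ge L_0$, on which $q\le c$. If $L=\infty$ and $p\to p_\infty$ uniformly as $x\to\infty$, then
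\begin{equation}\label{loc2}
|p_\infty-P_{\rm e}(x_s)|\le C\sqrt\epsilon .
\end{equation}
\end{theorem}

Suppose that $p_\infty=P_{\rm e}(x_*)$ and $b'(x_*)>0$. Then \eqref{loc2} puts the whole shock within $O(\sqrt\epsilon)$ of $x_*$, which is the position predicted by Courant and Friedrichs. If $p_\infty$ lies outside the range of $P_{\rm e}$, then Problem \ref{P2} has no such solution for small $\epsilon$. Theorem \ref{Thm3} makes no claim of existence.

From now on, $C$ denotes positive constants that depend only on the quantities listed in the theorem being proved. In particular they do not depend on the solution or on $\epsilon$.

\section{Reformulation via the stagnation pressure}\label{S3}
We label the streamlines in $\cN^+$ by their starting points on $\mathfrak S$, and we put $d\mathfrak m=\rho\uu\cdot\nn\,dS$ on $\mathfrak S$.

\begin{lemma}\label{stream}
Almost every streamline from $\mathfrak S$ stays away from the wall on bounded intervals of $x$, and these streamlines fill $\cN^+$ up to a null set. For bounded measurable $g$ and $X>\max f$,
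\begin{equation}\label{lag}
\int_{\Sigma_X}\rho u_1g\,dS=\int g|_{x=X}\dm,\qquad
\int_{\cN^+\cap\{x<X\}}\rho u_1g\,d{\bf x}=\int\!\!\int_f^Xg\,dx\dm ,
\end{equation}
where $g$ is evaluated along streamlines on the right-hand sides. Moreover, $B\equiv B_0$, and $\Pi$ is constant on streamlines.
\end{lemma}

\begin{proof}
Since $u_1>0$, streamlines are parametrized by $x$. Away from the wall, $\rho\uu$ is $C^1$ and divergence free, so its flow preserves the mass flux. Let $d=\operatorname{dist}(\eta,\partial\Sigma)$, and let $E$ be a compact part of $\mathfrak S$, or of a section, that does not meet the wall.

Consider the streamlines through $E$ that reach the wall in $\{x\le X\}$, forward or backward. For small $\delta$, the variation of $\min\{d,\delta\}$ along each of them is at least $\delta$. Their total flux through $E$ is therefore at most
\[
\frac1\delta\int_{\cN^+\cap\{x<X,\ d<\delta\}}\rho\,|\uu\cdot\nabla d|\,d{\bf x}.
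\]
This tends to $0$ with $\delta$. Indeed, $\uu$ is continuous and tangent to the wall, and the corners of $\Sigma$ affect only a volume $O(\delta^2)$.

Every other backward streamline ends on $\mathfrak S$. No forward streamline returns to $\mathfrak S$, because $\uu\cdot\nn>0$ there. This proves \eqref{lag}. Finally, \eqref{Euler} transports $B$ and $p/\rho^\gamma$, and $B$ is continuous across $\mathfrak S$.
\end{proof}

Let $Df$ be the gradient of $f$ in $\eta$ for the cylinder, and its gradient on the unit sphere for the cone.

\begin{lemma}\label{shock}
On $\mathfrak S$, the stagnation pressure behind the shock is $\cT(M_n^-)$ times the one ahead of it, and $0<\chi\le1$. In particular, $U$ is bounded by $C$. For the cylinder and the cone,
\begin{equation}\label{slope}
|Df|\le C,\qquad |Df|^2\le C(1-\chi).
\end{equation}
For the cone and the divergent nozzle with small $\epsilon$, we have $\osc f\le C\epsilon$ and $|\mathfrak S|\le C\epsilon^2$.
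\end{lemma}

\begin{proof}
The tangential velocity is continuous across $\mathfrak S$. The remaining jump conditions are those of a normal shock with Mach number $M_n^-$, and (iii) of Definition \ref{def} gives $M_n^->1$. The first assertions follow from \eqref{factor}, \eqref{T} and Lemma \ref{stream}.

The inequality $M_n^->1$ also gives $\nn\cdot\ee\ge1/C$. Hence $\mathfrak S$ has bounded slope, and $|\nabla_\eta f|\le C\epsilon$ in the two slender geometries.

For the cylinder and the cone, $M^--M_n^-=M^-(1-\nn\cdot\ee)\ge|Df|^2/C$. By \eqref{T}, the quotient $(\cT(M')-\cT(M))/(M-M')$ is bounded below by a positive constant when $1\le M'<M$ and $M$ lies in a compact subset of $(1,\infty)$. This proves \eqref{slope}.
\end{proof}

\begin{lemma}\label{force}
Let $\bar z$ lie in a compact subset of $(0,c_*)$. Every state with $B=B_0$ and $q\le c_*$ satisfies
\begin{align}
p+\rho u_1(u_1-\bar z)&\ge p+\rho q(q-\bar z)-\rho|\uu'|^2\label{f1}\\
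&\ge\Pi\big(\sP(\bar z)+C^{-1}(q-\bar z)^2\big)-\rho|\uu'|^2 .\label{f2}
\end{align}
\end{lemma}

\begin{proof}
The two sides of \eqref{f1} differ by $\rho\bar z(q-u_1)\ge0$. By \eqref{ids},
\[
\sP(q)+\sJ(q)(q-\bar z)-\sP(\bar z)=\int_{\bar z}^q\sJ'(z)(z-\bar z)\,dz .
\]
Since $\sJ'>0$ on $[0,c_*)$, this integral is at least $C^{-1}(q-\bar z)^2$ for $q\in[0,c_*]$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{S4}
The proof has five steps. Let $\Pi_0^+$ be the stagnation pressure of $U_0^+$. By Lemmas \ref{stream} and \ref{shock}, we have $\Pi=\Pi_0^+/\chi\ge\Pi_0^+$ on each streamline, and $d\mathfrak m=m\,d\eta$.

\medskip
{\bf 1.} (Proof of \eqref{key}) The wall carries no flux of mass or of axial momentum. The divergence theorem and the jump conditions give, for $x>\max f$,
\begin{equation}\label{cons}
\fint_{\Sigma_x}\rho u_1\,dS=m,\qquad \fint_{\Sigma_x}(p+\rho u_1^2)\,dS=p_0^++mu_0^+ .
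\end{equation}
So $p+\rho u_1(u_1-u_0^+)$ has mean $p_0^+=\Pi_0^+\sP(u_0^+)$. If $q\le c$ on $\Sigma_x$, then \eqref{f2} with $\bar z=u_0^+$ yields
\[
\sP(u_0^+)\int_{\Sigma_x}(\Pi-\Pi_0^+)\,dS\le\int_{\Sigma_x}\rho|\uu'|^2\,dS .
\]
On the other hand, \eqref{slope}, \eqref{lag} and $\rho u_1\le C$ give
\[
\int_\Sigma|\nabla f|^2d\eta\le C\int(\Pi-\Pi_0^+)\dm
=C\int_{\Sigma_x}\rho u_1(\Pi-\Pi_0^+)\,dS\le C\int_{\Sigma_x}(\Pi-\Pi_0^+)\,dS .
\]
This proves \eqref{key}. In case (b) it follows at once that $f$ is constant.

\medskip
{\bf 2.} (Case (a)) The bounded field $\rho\uu\,(\uu'\cdot\eta)+p\,(0,\eta)$ has divergence $\rho|\uu'|^2+2p$. Let $\nu$ be the outer normal of $\Sigma$. Integration over $(X,2X)\times\Sigma$ gives
\begin{multline*}
\int_X^{2X}\!\!\int_\Sigma\rho|\uu'|^2\,d\eta\,dx
=\Big[\int_\Sigma\rho u_1\,\uu'\cdot\eta\,d\eta\Big]_{x=X}^{x=2X}\\
+\int_X^{2X}\Big(\int_{\partial\Sigma}p\,\eta\cdot\nu\,ds-2\int_\Sigma p\,d\eta\Big)dx .
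\end{multline*}
The first term on the right is bounded. The last bracket vanishes when $p$ is constant on $\Sigma_x$, so it is bounded by $C\osc_{\Sigma_x}p$. Hence
\begin{equation}\label{virial}
\lim_{X\to\infty}\frac1X\int_X^{2X}\!\!\int_{\Sigma_x}\rho|\uu'|^2\,dS\,dx=0 .
\end{equation}
By \eqref{key}, $f$ is constant.

\medskip
{\bf 3.} (Case (c)) Since $c_*^2=u_0^+u_0^-$, the relation $B=B_0$ is equivalent to
\begin{multline}\label{Prandtl}
p+\rho u_1^2-\frac{\gamma+1}{2\gamma}(u_0^++u_0^-)\rho u_1\\
=-\frac\rho{2\gamma}\Big((\gamma+1)(u_1-u_0^+)(u_0^--u_1)+(\gamma-1)|\uu'|^2\Big).
\end{multline}
The left side vanishes for $U_0^+$, so by \eqref{cons} its mean over $\Gamma_{\rm ex}$ is zero. On $\Gamma_{\rm ex}$ we have $u_0^+\le u_1\le c_*<u_0^-$. Thus both terms in the bracket are nonnegative, and $\uu'=0$ there. We are in case (b).

\medskip
{\bf 4.} (Case (d)) On $\Gamma_{\rm ex}$, set
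\[
\tau=\frac{p_{\rm e}}{p_0^+}\le1,\qquad w=\frac{u_1}{u_0^+},\qquad
h=\frac{c^2}{(c_0^+)^2}=1-\vartheta\Big(\frac{q^2}{(u_0^+)^2}-1\Big).
\]
Then $\rho=\rho_0^+\tau/h$. Let $\langle\cdot\rangle$ denote the mean with respect to $\rho u_1\,dS$. The identities \eqref{cons} become
\[
\langle h/w\rangle=\tau,\qquad \langle w\rangle=1+\frac{1-\tau}{\gamma(M_0^+)^2}.
\]
Therefore $G:=h/w+\kappa w-1-\kappa$ satisfies
\[
\langle G\rangle=(1-\tau)\Big(\frac\kappa{\gamma(M_0^+)^2}-1\Big)\ge0 .
\]
Next, $\sP(q)=p_{\rm e}/\Pi\le\sP(u_0^+)$, so $q/u_0^+\ge\max\{1,w\}$. It follows that
\[
G\le\begin{cases}(w-1)\big(\kappa-\frac1w\big)&\text{if }w\le1,\\[2pt]
(w-1)\big(\kappa-\vartheta-\frac{1+\vartheta}w\big)&\text{if }w\ge1.\end{cases}
\]
By \eqref{window}, these bounds are negative unless $w=1$. Hence $G\equiv0$ and $w\equiv1$, and so $h\equiv1$. This means $\uu=u_0^+\ee$ on $\Gamma_{\rm ex}$, and we are again in case (b).

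\medskip
{\bf 5.} (The flow behind a flat shock) In all four cases $f$ is constant. Thus $U=U_0^+$ on $\mathfrak S$, and $\Pi\equiv\Pi_0^+$ in $\cN^+$.

Since $B$ and the entropy are constant, the momentum equation reads $\uu\times\operatorname{curl}\uu=0$. So $\operatorname{curl}\uu=\lambda\rho\uu$ for a function $\lambda$ that is continuous away from the wall. Taking the divergence in the sense of distributions, we find that $\lambda$ is constant on streamlines. On $\mathfrak S$ we have $\uu'=0$, so the axial vorticity vanishes and $\lambda=0$. By Lemma \ref{stream}, $\operatorname{curl}\uu\equiv0$.

Extend $\uu|_{\cN^+}$ to $\cN^-$ by the constant $u_0^+\ee$. The extension is locally Lipschitz and curl free, and it solves $\dv(\sR(|\uu|)\uu)=0$. Let $\mathcal O\supset\cN^-$ be the open set of points near which it equals $u_0^+\ee$.

Near a point of $\cN\cap\partial\mathcal O$, the speed is strictly subsonic by continuity. There a local potential of $\uu$ is a $C^{1,1}$ solution of a uniformly elliptic equation with analytic nonlinearity. It is therefore real analytic \cite{Mo}, and the point belongs to $\mathcal O$. Since $\cN$ is connected, $\mathcal O=\cN$. \qed

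\section{Proofs of Theorems \ref{Thm2} and \ref{Thm3}}\label{S5}
We compare a given solution with the flow \eqref{bar} whose shock lies at the mean position $x_s$. By Lemma \ref{shock}, this flow is defined on $[\min f,L)$ if $\epsilon$ is small. On each streamline we put
\[
t=\bar\Pi/\Pi .
\]

\subsection{Two pointwise inequalities}
On $[0,c_*)$, define
\[
\sH=\sP+\frac{\sJ^2}{\sJ'}=\sP+\frac{z\sJ}{1-\sM^2}.
\]
The function $\sJ'$ is positive and decreasing there. Hence $\sH'>0$ on $(0,c_*)$, and $\sH$ increases from $1$ to $\infty$. Write
\[
\bar\sH(x)=\sH(\bar q(x)),\qquad k=\frac{\bar q}{1-\sM(\bar q)^2},\qquad \bar\sP_{\rm e}=\sP(\bar q(L_0)).
\]
From \eqref{ids} and \eqref{bar},
\begin{equation}\label{ode}
\bar q\,'=-\frac{2b'}b\,k,\qquad (b^2\bar p)'=2bb'\,\bar\Pi\,\bar\sH .
\end{equation}

We use the two functions
\begin{align*}
\phi(\tau)&=\max_{0<z\le c_*}\frac{\sP(z)-\tau}{\sJ(z)}&&(\tau>1),\\
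\psi(\tau)&=\min_{0<z\le c_*}\Big(z+\frac{\sP(z)-\tau}{\sJ(z)}\Big)&&(0<\tau<1).
\end{align*}
The $z$-derivatives of the two expressions are $(\tau-\sH)\sJ'/\sJ^2$ and $(\tau-\sP)\sJ'/\sJ^2$. So the maximum is attained only where $\sH(z)=\tau$. The minimum is attained where $\sP(z)=\max\{\tau,\sP(c_*)\}$.

In both cases the derivative with respect to $\tau$ is $-1/\sJ(z)$, evaluated at the extremal point. Thus $\phi$ is smooth, and $\psi$ is $C^1$ and is smooth for $\tau>\sP(c_*)$. Also $\phi(\bar\sH)=-k$ and $\psi(\bar\sP_{\rm e})=\bar q(L_0)$. Define
\[
\mathcal E(t)=\psi(t\bar\sP_{\rm e})-\psi(\bar\sP_{\rm e}),\qquad
\mathcal B(s,t)=\int_s^{L_0}\frac{2b'}b\big(\phi(t\bar\sH)-\phi(\bar\sH)\big)\,dx .
\]

\begin{lemma}\label{point}
Consider a state with $B=B_0$ and $u_1>0$, subsonic or not. If $t\bar\sH>1$, then
\begin{equation}\label{bulk}
W:=\tfrac12\rho|\uu'|^2+p+k\rho u_1-\bar\Pi\bar\sH\le\rho u_1\big(\phi(t\bar\sH)-\phi(\bar\sH)\big).
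\end{equation}
For $t=1$, equality holds only if $\uu=\bar q\,\ee$. If $q\le c_*$ and $t\bar\sP_{\rm e}<1$, then
\begin{equation}\label{exit}
p-\bar p(L_0)+\rho q\,(q-\bar q(L_0))\ge\rho q\,\mathcal E(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $j=\sR(q)u_1$, and let $z\in(0,c_*]$ solve $\sJ(z)=j$. Then $z\le q$, and
\[
\tfrac12\rho|\uu'|^2+p=\Pi\,\Big(\tfrac12q\sJ(q)+\sP(q)-\frac{j^2}{2\sR(q)}\Big).
\]
For fixed $j$ the bracket is strictly decreasing in $q$, because $(\frac12q\sJ+\sP)'=-\frac12\sM^2\sJ$ and $\sR'<0$. At $q=z$ it equals $\sP(z)$. Since $\rho u_1=\Pi\sJ(z)$, we obtain
\[
W\le\rho u_1\Big(\frac{\sP(z)-t\bar\sH}{\sJ(z)}+k\Big),
\]
and \eqref{bulk} follows. Equality for $t=1$ forces $q=z=\bar q$, and hence $u_1=q$.

The left side of \eqref{exit} equals
\[
\rho q\Big(q+\frac{\sP(q)-t\bar\sP_{\rm e}}{\sJ(q)}-\bar q(L_0)\Big).
\]
So \eqref{exit} follows from the definition of $\psi$.
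\end{proof}

The quantity $\mathcal E(t)$ bounds from below the extra flow force that a streamline needs at the exit. The quantity $\mathcal B(s,t)$ bounds from above what the wall can supply to it. The next lemma compares the two.

\begin{lemma}\label{mono}
There is $\delta>0$, depending only on the data, such that $\Psi:=\mathcal E-\mathcal B$ is defined and satisfies $\partial_t\Psi\le-1/C$ on the set
\[
s\in[x_0,L_0],\qquad |s-x_s|\le\delta,\qquad 1-(1-\mu)\Theta(x_s)-\delta\le t\le1+\delta .
\]
\end{lemma}

\begin{proof}
By continuity and compactness, it suffices to treat $s=x_s$ and $0\le1-t\le(1-\mu)\Theta(x_s)$. Put $F=b^2\bar p$, which is nondecreasing by \eqref{ode}, and set
\[
\beta=\frac{2(1-t)}{\sM(\bar q(L_0))^2}\le(1-\mu)\frac{F(x_s)}{F(L_0)}<1 .
\]

We have $d\sP=-d(\sJ^2)/(2\sJ')$, and $\sJ'$ is decreasing. For $z_1\le\bar q\le z_2\le c_*$ this gives
\[
\sH(\bar q)-\sH(z_1)\ge\frac{\sJ(\bar q)^2-\sJ(z_1)^2}{2\sJ'(\bar q)},\qquad
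\sP(\bar q)-\sP(z_2)\ge\frac{\sJ(z_2)^2-\sJ(\bar q)^2}{2\sJ'(\bar q)} .
\]
Moreover, since $1+(\gamma-1)\sM^2\le\gamma$,
\[
\frac{\sJ^2}{\sJ'}=\frac{\gamma\sM^2\sP}{1-\sM^2}\ge\sM^2\sH\ge\sM^2\sP .
\]
We also have $\sM(\bar q(x))\ge\sM(\bar q(L_0))$ on $[x_s,L_0]$.

Taking $z_1=0$ gives $\bar\sH-1\ge\frac12\sM(\bar q)^2\bar\sH$. Hence $t\bar\sH>1$, and $\Psi$ is defined. Now let $z_1(x)$ be the extremal point for $\phi(t\bar\sH(x))$, and let $z_2$ be the one for $\psi(t\bar\sP_{\rm e})$. Then $\sH(z_1)=t\bar\sH$ and $\sP(z_2)\ge t\bar\sP_{\rm e}$, so the inequalities above yield
\[
\sJ(z_1(x))^2\ge(1-\beta)\,\sJ(\bar q(x))^2,\qquad \sJ(z_2)^2\le(1+\beta)\,\sJ(\bar q(L_0))^2 .
\]
Using $m/\sJ(\bar q)=b^2\bar\Pi$, \eqref{ode} and $\sqrt{(1-\beta)/(1+\beta)}\ge1-\beta$, we conclude that
\begin{align*}
-m\,\partial_t\Psi&=\frac{m\bar\sP_{\rm e}}{\sJ(z_2)}-\int_{x_s}^{L_0}\frac{2b'}b\,\frac{m\bar\sH}{\sJ(z_1)}\,dx\\
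&\ge\frac{F(L_0)}{\sqrt{1+\beta}}-\frac{F(L_0)-F(x_s)}{\sqrt{1-\beta}}
\ge\frac{F(x_s)-\beta F(L_0)}{\sqrt{1-\beta}}\ge\mu F(x_s).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}
{\bf 1.} (An integral identity) Here $x=|{\bf x}|$ and $b(x)=x$. Consider the field
\[
\VV=\rho\uu\,(u_1-\bar q)+(p-\bar p)\,\ee .
\]
It is tangent to the wall, and its normal component is continuous across $\mathfrak S$. Since $\nabla\ee=(\mathbb I_3-\ee\otimes\ee)/x$, equations \eqref{Euler} and \eqref{ode} give $\dv\VV=2W/x$ in $\cN^+$.

On the upstream side, $\VV=a(x)\ee$ with $a=p^--\bar p+\rho^-q^-(q^--\bar q)$. The normal shock relations at $x_s$ give $a(x_s)=0$. Let $\Omega$ be the cross-section of the cone on the unit sphere, so that $d\mathfrak m=m\,d\omega$ on $\Omega$. The divergence theorem gives
\begin{equation}\label{cone}
\int_{\Gamma_{\rm ex}}\VV\cdot\ee\,dS=\int_\Omega f^2a(f)\,d\omega+\int_{\cN^+}\frac{2W}x\,d{\bf x}.
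\end{equation}

\medskip
{\bf 2.} (Reduction to the shock) By Lemma \ref{shock},
\[
t=t_0(f)\,\chi,\qquad\text{where }t_0(s)=\frac{\cT(\sM(q^-(x_s)))}{\cT(\sM(q^-(s)))} .
\]
We have $|f-x_s|+|t_0(f)-1|\le C\epsilon$. By \eqref{cond}, for small $\epsilon$ the segment from $(f,t)$ to $(f,t_0(f))$ lies in the set of Lemma \ref{mono}.

On the exit we have $u_1=q\le c_*$. Insert \eqref{exit} and \eqref{bulk} in \eqref{cone}, and apply \eqref{lag}. This gives
\[
\int_\Omega\big(m\Psi(f,t)-f^2a(f)\big)\,d\omega\le0 .
\]
Let $g(s)=m\Psi(s,t_0(s))-s^2a(s)$. By Lemma \ref{mono} and \eqref{slope}, the integrand is at least $g(f)+C^{-1}|Df|^2$.

\medskip
{\bf 3.} (Conclusion) The function $g$ is $C^2$ near $x_s$, uniformly in $x_s$. Also $g(x_s)=0$, because $\Psi(\cdot,1)=0$. Since $f-x_s$ has mean zero, the linear term in the Taylor expansion of $g$ integrates to zero. Poincar\'e's inequality on $\Omega$ then gives
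\[
\int_\Omega|Df|^2\,d\omega\le-C\int_\Omega g(f)\,d\omega\le C\int_\Omega(f-x_s)^2\,d\omega\le C\epsilon^2\int_\Omega|Df|^2\,d\omega .
\]
For small $\epsilon$ we obtain $f\equiv x_s$, and so $t\equiv1$.

Now the left side of \eqref{cone} is nonnegative by \eqref{exit}, the shock term vanishes, and $W\le0$ by \eqref{bulk}. Hence $W\equiv0$. Lemma \ref{point} gives $\uu=\bar q\,\ee$ in $\cN^+$. The last assertion of the theorem follows from $P_{\rm e}'<0$. \qed

\subsection{Proof of Theorem \ref{Thm3}}
{\bf 1.} (An integral inequality) Write ${\bf x}=(x,y)$, so that $|y|\le C\epsilon$. The field ${\bf Z}=(1,(b'/b)y)$ is tangent to the wall. Put
\[
\VV=\rho\uu\,(\uu\cdot{\bf Z}-\bar q)+(p-\bar p)\,{\bf Z}.
\]
This field is also tangent to the wall, and its normal component is continuous across $\mathfrak S$. By \eqref{Euler} and \eqref{ode},
\[
\dv\VV=\frac{2b'}bW+\Big(\frac{b'}b\Big)'\rho u_1\,\uu'\cdot y\quad\text{in }\cN^+ .
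\]
The last term is $O(\epsilon)$ by Lemma \ref{shock}. Both terms vanish for $x>L_0$.

Lemma \ref{shock} gives $|f-x_s|\le C\epsilon$. Together with the assumption on $U^-$ and the normal shock relations at $x_s$, this shows that $|\VV|\le C\epsilon$ on the upstream side of $\mathfrak S$. It also shows that $t=\chi(1+O(\epsilon))$. In particular $t\le1+C\epsilon$, and $(f,t)$ lies in the set of Lemma \ref{mono}. The divergence theorem, \eqref{bulk} and \eqref{lag} now yield
\begin{equation}\label{gen}
\int_{\Sigma_X}\VV\cdot\ee\,dS\le\int\mathcal B(f,t)\dm+C\epsilon^3 .
\end{equation}

\medskip
{\bf 2.} (The excess of stagnation pressure) Let $K=\fint_{\Sigma_X}\rho|\uu'|^2\,dS$. The function $\mathcal E$ is decreasing and $\mathcal E(1)=0$, so $\mathcal E(t)\ge-C\epsilon$. By \eqref{f1} and \eqref{exit}, on $\Sigma_X$ we have
\[
\VV\cdot\ee\ge\rho q\,\mathcal E(t)-\rho|\uu'|^2-C\epsilon\ge\rho u_1\mathcal E(t)-\rho|\uu'|^2-C\epsilon .
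\]
Together with \eqref{gen} and \eqref{lag}, this gives $\int\Psi(f,t)\dm\le C\epsilon^2(\epsilon+K)$. Lemma \ref{mono} gives $\Psi(f,t)\ge C^{-1}|1-t|-C\epsilon$. Therefore
\[
\int|1-t|\dm\le C\epsilon^2(\epsilon+K).
\]

\medskip
{\bf 3.} (The exit pressure) Since $|\mathcal B(f,t)|\le C|1-t|$, we can return to \eqref{gen} and obtain
\[
\fint_{\Sigma_X}\VV\cdot\ee\,dS\le C(\epsilon+K).
\]
By \eqref{f2} and $\Pi\ge\bar\Pi-C\epsilon$, on $\Sigma_X$ we have
\[
\VV\cdot\ee\ge C^{-1}\big((q-\bar q)^2+|\Pi-\bar\Pi|\big)-\rho|\uu'|^2-C\epsilon .
\]
Since $|p-\bar p|^2\le C\big((q-\bar q)^2+|\Pi-\bar\Pi|\big)$, estimate \eqref{loc} follows.

If $L=\infty$ and $p\to p_\infty$ uniformly, then \eqref{virial} holds in the straight pipe by the same proof. So $K\to0$ along a sequence $X\to\infty$, and \eqref{loc} gives \eqref{loc2}. \qed

\section{Proof of Proposition \ref{wild}}\label{S6}
We use a special case of \cite[Lemma 3.7]{CDK}, which rests on the method of De Lellis and Sz\'ekelyhidi \cite{DS}. Let $\mathcal D\subset\mathbb R^2_\eta\times\mathbb R_t$ be open and nonempty, and let $\sigma>0$. Then there are infinitely many bounded pairs $({\bf v},\mathbb S)$, with $\mathbb S$ symmetric and trace free, that vanish outside $\mathcal D$ and satisfy
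\[
\dv_\eta{\bf v}=0,\quad \partial_t{\bf v}+\dv_\eta\mathbb S=0\quad\text{in }\mathbb R^3,\qquad
{\bf v}\otimes{\bf v}-\mathbb S=\tfrac12\sigma^2\,\mathbb I_2\quad\text{a.e. in }\mathcal D .
\]
In particular, $|{\bf v}|=\sigma$ a.e.\ in $\mathcal D$. We choose
\[
w=u_0^+-\frac{p_{\rm e}-p_0^+}m,\qquad \sigma^2=\frac{\gamma+1}{\gamma-1}(u_0^+-w)(u_0^--w)>0,
\]
and $\mathcal D=\Sigma\times(x_s/w,L/w)$. For $x>x_s$ we set
\[
\rho=m/w,\qquad p=p_{\rm e},\qquad \uu=\big(w,{\bf v}(\eta,x/w)\big).
\]

The quantities $\rho u_1$ and $p+\rho u_1^2$ are constant in the whole cylinder, and $B\equiv B_0$ by \eqref{Prandtl}. Together with $\dv_\eta{\bf v}=0$ in $\mathbb R^3$, this gives the equations for mass, axial momentum and energy, with no flux through the wall.

The flux of transverse momentum is $\rho(w{\bf v},\mathbb S)$ plus $(0,\pi(x)\mathbb I_2)$, where $\pi$ is piecewise constant. The first part is divergence free in $\mathbb R^3$. The second part integrates to zero against the gradient of any test field tangent to the wall.

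Finally, as $p_{\rm e}\to p_0^+$, the state for $x>x_s$ tends uniformly to $U_0^+$. For $p_{\rm e}$ close to $p_0^+$ it is therefore subsonic, and its constant entropy exceeds that of $U_0^-$. Hence $\dv(\rho\uu\log(p/\rho^\gamma))$ is a positive multiple of the surface measure on $\Sigma_{x_s}$. \qed

\begin{thebibliography}{99}

\bibitem{Be} T.~B. Benjamin, \emph{Theory of the vortex breakdown phenomenon}, J. Fluid Mech. 14 (1962), 593--629.

\bibitem{ChF} G.-Q. Chen and M. Feldman, \emph{Multidimensional transonic shocks and free boundary problems for nonlinear equations of mixed type}, J. Amer. Math. Soc. 16 (2003), 461--494.

\bibitem{CY} G.-Q. Chen and H. Yuan, \emph{Uniqueness of transonic shock solutions in a duct for steady potential flow}, J. Differential Equations 247 (2009), 564--573.

\bibitem{CY2} G.-Q. Chen and H. Yuan, \emph{Local uniqueness of steady spherical transonic shock-fronts for the three-dimensional full Euler equations}, arXiv:1112.1750.

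\bibitem{Ch} S. Chen, \emph{Transonic shocks in 3-D compressible flow passing a duct with a general section for Euler systems}, Trans. Amer. Math. Soc. 360 (2008), 5265--5289.

\bibitem{SCY} S. Chen and H. Yuan, \emph{Transonic shocks in compressible flow passing a duct for three-dimensional Euler systems}, Arch. Ration. Mech. Anal. 187 (2008), 523--556.

\bibitem{CDK} E. Chiodaroli, C. De Lellis and O. Kreml, \emph{Global ill-posedness of the isentropic system of gas dynamics}, Comm. Pure Appl. Math. 68 (2015), 1157--1190.

\bibitem{CF} R. Courant and K.~O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.

\bibitem{Da} C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

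\bibitem{FGX} B. Fang, X. Gao and W. Xiang, \emph{Uniqueness of transonic shock solutions for two-dimensional steady compressible Euler flows in an expanding nozzle}, arXiv:2502.06199.

\bibitem{FLY} B. Fang, L. Liu and H. Yuan, \emph{Global uniqueness of transonic shocks in two-dimensional steady compressible Euler flows}, Arch. Ration. Mech. Anal. 207 (2013), 317--345.

\bibitem{FX} B. Fang and Z. Xin, \emph{On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure}, Comm. Pure Appl. Math. 74 (2021), 1493--1544.

\bibitem{LXY} J. Li, Z. Xin and H. Yin, \emph{Monotonicity and uniqueness of a 3D transonic shock solution in a conic nozzle with variable end pressure}, Pacific J. Math. 254 (2011), 129--171.

\bibitem{LiuXY} L. Liu, G. Xu and H. Yuan, \emph{Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations}, Adv. Math. 291 (2016), 696--757.

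\bibitem{LY} L. Liu and H. Yuan, \emph{Global uniqueness of transonic shocks in divergent nozzles for steady potential flows}, SIAM J. Math. Anal. 41 (2009), 1816--1824.

\bibitem{Mo} C.~B. Morrey Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{MP} M. Munk and R. Prim, \emph{On the multiplicity of steady gas flows having the same streamline pattern}, Proc. Natl. Acad. Sci. USA 33 (1947), 137--141.

\bibitem{PR} H. Park and H. Ryu, \emph{Transonic shocks for 3-D axisymmetric compressible inviscid flows in cylinders}, J. Differential Equations 269 (2020).

\bibitem{WX} S. Weng and Z. Xin, \emph{Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations}, arXiv:2304.02429.

\bibitem{WY} S. Weng and W. Yang, \emph{Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces}, arXiv:2610.07586.

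\end{thebibliography}
\end{document}
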